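\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Markovian random iterations: elementary proofs]
{Markovian random iterations of maps: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Matias on Markovian random
iterations. The correspondence between stationary measures and invariant
measures follows from a factorization of the Markov operator. Exponential
local synchronization on the circle follows by estimating one sum along an
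orbit twice, forwards and backwards in time. This argument uses neither the
invariance principle nor entropy, and it also proves Malicet's theorem for
independent iterations.
\end{abstract}

\keywords{Random iteration of maps, synchronization, stationary measure,
skew product, martingale.}
\subjclass[2020]{37H12, 37E10, 60J05, 60G42.}

\maketitle

\section{Introduction}

Consider homeomorphisms $f_\alpha$ of the circle $S^1$, indexed by the states
of a stationary Markov chain $\omega=(\omega_n)_{n\ge0}$, and the compositions
\[
f_\omega^n=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}.
\]
Suppose that the maps have no common invariant probability measure. When the
$\omega_n$ are independent and identically distributed (i.i.d.), Malicet
\cite{Malicet} found a constant $\rho<1$ such that each point almost surely has
a neighbourhood $I$ with
\begin{equation}\label{sync}
\diam f_\omega^n(I)\le\rho^n\qquad\text{for all } n\ge0.
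\end{equation}
Matias \cite{Matias} proved this \emph{local synchronization} for Markov chains
whose transition densities are bounded above and below. On the way, he put the
stationary measures of an arbitrary Markovian random iteration in bijection
with a class of invariant measures of its skew product, and showed that for
such chains the bijection respects ergodicity.

In this paper we give simpler proofs of these three results, stated below as
Theorems \ref{one}, \ref{two} and \ref{three} in the numbering of
\cite{Matias}. The main simplification is in the proof of \eqref{sync}.

The argument of \cite{Matias} for \eqref{sync} combines the bijection with
Furstenberg's theorem on empirical measures of Markov chains, a semicontinuity
argument for the exponent of contraction, and Malicet's invariance principle.
The last of these is an entropy argument in the tradition of Ledrappier
\cite{Ledrappier} and Avila and Viana \cite{AV}. In the i.i.d.\ case, Choi
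\cite{Choi} gave a second proof, with stronger conclusions, by constructing
Schottky pairs and adapting Gou\"ezel's pivoting technique. We need none of
these tools. Besides basic measure theory, we use only the Hahn--Banach theorem
and the Azuma--Hoeffding inequality.

Let us describe the idea for an i.i.d.\ sequence with law $m$. Since there is
no invariant measure, the Hahn--Banach theorem gives a function $u(\alpha,x)$
with
\[
\int u(\alpha,f_\alpha(x))\,dm(\alpha)\ \ge\ b(x)+1,
\qquad\text{where } b(x)=\int u(\alpha,x)\,dm(\alpha).
\]
Along an orbit $x_0,\dots,x_n$, add up the terms
$u(\omega_k,x_{k+1})-b(x_{k+1})$. If the \emph{initial} point is fixed, then
$\omega_k$ is independent of $x_k$, and the sum grows linearly. If the
\emph{final} point is fixed, then $\omega_k$ is independent of $x_{k+1}$, and
the sum is a martingale in reversed time. So the orbits with a large sum end in
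a set of exponentially small Lebesgue measure. As long as an arc around $x_0$
stays short, all its points have a large sum, and this forces its next image to
be exponentially short. For a Markov chain, we multiply $u$ by a bounded weight
that restores the independence.

Several ingredients have classical sources. The construction of $u$ is an
integrated form of Dixmier's criterion for invariant means \cite{Dixmier}.
Playing a forward martingale against a backward one is the method of Lyons and
Zheng \cite{LZ}; see also Peyre's proof of Carne's bound \cite{Peyre}. The
final induction is the usual one from stable manifold arguments. We are not
aware of an earlier proof of \eqref{sync} along these lines, even in the
i.i.d.\ case.

Our proof of Theorem \ref{one} reduces it to the fact that two compositions
$GK$ and $KG$ have their fixed points in bijection. Theorem \ref{two} then
follows from the martingale argument that is standard in the i.i.d.\ case and
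is also used in \cite{Matias}. For the i.i.d.\ versions of both theorems, see
\cite{Ohno,Kifer}. Barrientos, Malicet, Nakamura, Nakano and Toyokawa
\cite[Section 3]{BMNNT} treat the Markovian correspondence, ergodic measures
included, within their theory of i.i.d.\ representations of Markov chains. We
claim no novelty for the statements of these two theorems.

\subsection*{Organization of the paper}
Section \ref{s:statements} contains the definitions and statements. Theorems
\ref{one} and \ref{two} are proved in Sections \ref{s:one} and \ref{s:two}.
Theorem \ref{three} is proved in Section \ref{s:three}, which is independent of
the two preceding sections. Section \ref{s:related} discusses the scope of the
argument.

\section{Statement of results}\label{s:statements}

\subsection{Markovian random iterations}
Let $E$ and $M$ be standard measurable spaces, and let $p$ be a transition
probability on $E$ with exactly one stationary probability measure $m$. On
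$\Sigma=E^{\mathbb N}$, write $\sigma$ for the shift, $\PP_\alpha$ for the law
of the chain started at $\omega_0=\alpha$, and
$\PP=\int\PP_\alpha\,dm(\alpha)$ for the stationary law.

A measurable map $f\colon E\times M\to M$, written $f(\alpha,x)=f_\alpha(x)$,
determines the \emph{Markovian random iteration}
$\varphi(n,\omega,x)=f_\omega^n(x)$ and the \emph{skew product}
\[
F(\omega,x)=(\sigma(\omega),f_{\omega_0}(x)).
\]
The pairs $(\omega_{n-1},f_\omega^n(x))$ form a Markov chain on $E\times M$
with transition probability
\[
\hat p((\alpha,x),B)=\int\one_B(\beta,f_\beta(x))\,p(\alpha,d\beta).
\]
We write $\mathcal S(\varphi)$ for the convex set of stationary probability
measures of $\hat p$. Its \emph{ergodic} elements are its extreme points; see
\cite[Chapter 4]{BH} for the usual equivalent definitions. Likewise, an
$F$-invariant probability measure is ergodic exactly when it is extreme among
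all such measures.

\subsection{Correspondence between stationary measures and invariant measures}
A probability measure $\nu$ on $E\times M$ with first marginal $m$ has a
\emph{disintegration}: a measurable family $\{\nu_\alpha\}$ of probability
measures on $M$, unique up to a null set, with
$\nu(A\times B)=\int_A\nu_\alpha(B)\,dm(\alpha)$. The same holds on
$\Sigma\times M$. Let $I_0(\varphi)$ be the set of $F$-invariant probability
measures $\hat\mu$ with first marginal $\PP$ whose disintegration has the form
$\hat\mu_\omega=\mu_{\omega_0}$ for a measurable family
$\{\mu_\alpha\}_{\alpha\in E}$.

Let $q$ be the transition probability in \emph{duality} with $p$ (see
\cite{Revuz}). It is characterized by
\begin{equation}\label{dual}
\int g(\beta)\,p(\beta,A)\,dm(\beta)
=\int_A\int g(\beta)\,q(\alpha,d\beta)\,dm(\alpha)
\end{equation}
for measurable sets $A\subset E$ and indicator functions $g$, and hence for all
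bounded measurable $g$.

\begin{mtheorem}\label{one}
Every $\nu\in\mathcal S(\varphi)$ has first marginal $m$, and the formulas
\[
\mu_\alpha=\int\nu_\beta\,q(\alpha,d\beta)
\qquad\text{and}\qquad
\nu_\alpha=f_{\alpha*}\mu_\alpha
\]
define mutually inverse maps $\Xi\colon\mathcal S(\varphi)\to I_0(\varphi)$ and
$\Theta\colon I_0(\varphi)\to\mathcal S(\varphi)$.
\end{mtheorem}

\begin{mtheorem}\label{two}
A measure $\nu\in\mathcal S(\varphi)$ is ergodic if and only if $\Xi(\nu)$ is
ergodic for $F$.
\end{mtheorem}

In \cite{Matias}, Theorem \ref{two} is stated for \emph{bounded} pairs $(p,m)$,
meaning that $p(\alpha,\cdot)$ has a density with respect to $m$ taking values
in $[C,C^{-1}]$, for some $C\in(0,1]$ independent of $\alpha$. Our proof does
not use this hypothesis.

\subsection{Local synchronization}
Now let $M=S^1=\mathbb R/\mathbb Z$, with its usual distance $d$ and Lebesgue
measure $\Leb$. We keep only the lower half of boundedness: for some
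$C\in(0,1]$,
\begin{equation}\label{doeblin}
p(\alpha,A)\ge C\,m(A)
\qquad\text{for all $\alpha\in E$ and all measurable $A\subset E$.}
\end{equation}

\begin{mtheorem}\label{three}
Suppose that \eqref{doeblin} holds, that every $f_\alpha$ is a homeomorphism of
$S^1$, and that no probability measure $\mu$ satisfies $f_{\alpha*}\mu=\mu$ for
$m$-almost every $\alpha$. Then there is $\rho<1$ with the following property.
For every $x\in S^1$ and $\PP$-almost every $\omega$, some open arc $I\ni x$
satisfies $\diam f_\omega^n(I)\le\rho^n$ for all $n\ge0$.
\end{mtheorem}

This contains \cite[Theorem 3]{Matias}, which assumes in addition that $(p,m)$
is bounded, that $E$ is compact, and that $\alpha\mapsto p(\alpha,\cdot)$ is
weakly continuous. The case $p(\alpha,\cdot)=m$ is \cite[Theorem A]{Malicet}.

\section{Proof of Theorem \ref{one}}\label{s:one}

For a probability measure $\lambda$ on $E\times M$, set
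\[
G\lambda=\int\delta_\alpha\times\delta_{f_\alpha(x)}\,d\lambda,\qquad
K\lambda=\int p(\alpha,\cdot)\times\delta_x\,d\lambda,\qquad
L\lambda=\int\PP_\alpha\times\delta_x\,d\lambda,
\]
the integrals being over $(\alpha,x)$. Thus $G$ moves the point, $K$ moves the
symbol, and $L$ lifts $\lambda$ to $\Sigma\times M$. The Markov operator of
$\hat p$ is $GK$. The Markov property
$\sigma_*\PP_\alpha=\int\PP_\beta\,p(\alpha,d\beta)$ gives
\[
F_*L\lambda=LKG\lambda.
\]
Moreover, $L$ is injective, since $(\omega,x)\mapsto(\omega_0,x)$ sends
$L\lambda$ back to $\lambda$. Hence $L\lambda$ is $F$-invariant if and only if
$KG\lambda=\lambda$.

The operator $G$ preserves the first marginal, and $K$ acts on it by $p$. So
the first marginal of a fixed point of $GK$ or of $KG$ is stationary for $p$,
and equals $m$. If $\lambda$ has first marginal $m$, then $G\lambda$ and
$K\lambda$ have first marginal $m$, the lift $L\lambda$ has first marginal
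$\PP$, and
\begin{equation}\label{fibres}
(G\lambda)_\alpha=f_{\alpha*}\lambda_\alpha,\qquad
(K\lambda)_\alpha=\int\lambda_\beta\,q(\alpha,d\beta),\qquad
(L\lambda)_\omega=\lambda_{\omega_0}.
\end{equation}
The first and third formulas are immediate on rectangles, and the second is
\eqref{dual} with $g(\beta)=\lambda_\beta(B)$. Consequently
\begin{equation}\label{fixed}
\mathcal S(\varphi)=\{\nu: GK\nu=\nu\},\qquad
I_0(\varphi)=\{L\lambda: KG\lambda=\lambda\}.
\end{equation}

If $GK\nu=\nu$, then $\lambda=K\nu$ satisfies $G\lambda=\nu$ and
$KG\lambda=\lambda$. The same holds with $G$ and $K$ exchanged. Therefore
$\Xi(\nu)=LK\nu$ and $\Theta(L\lambda)=G\lambda$ are mutually inverse maps
between the two sets in \eqref{fixed}. By \eqref{fibres}, they are given by the
stated formulas. \qed

\section{Proof of Theorem \ref{two}}\label{s:two}

The bijection $\Xi=LK$ is affine. So $\nu$ is ergodic if and only if
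$\hat\mu=\Xi(\nu)$ is extreme in $I_0(\varphi)$. This certainly holds when
$\hat\mu$ is ergodic.

For the converse, write $\hat\mu=L\lambda$ and suppose that $F^{-1}(A)=A$ and
$0<\hat\mu(A)<1$. Put
\[
h(\alpha,x)=\int\one_A(\omega,x)\,d\PP_\alpha(\omega),\qquad
H(\omega,x)=h(\omega_0,x).
\]
By the Markov property, the conditional expectation under $\hat\mu$ of
$\one_A=\one_A\circ F^n$ given $(x,\omega_0,\dots,\omega_n)$ is $H\circ F^n$.
Invariance of $\hat\mu$ and martingale convergence give
\[
\|H-\one_A\|_{L^1(\hat\mu)}=\|H\circ F^n-\one_A\|_{L^1(\hat\mu)}
\longrightarrow0.
\]
Thus $\one_A=H$ almost everywhere. The normalized restrictions of $\hat\mu$ to
$A$ and to its complement are then the lifts by $L$ of the normalizations of
$h\lambda$ and $(1-h)\lambda$. They are $F$-invariant, so they belong to
$I_0(\varphi)$ by Section \ref{s:one}. Hence $\hat\mu$ is not extreme in
$I_0(\varphi)$. \qed

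\section{Local synchronization}\label{s:three}

Throughout this section we assume the hypotheses of Theorem \ref{three}, and
$\EE$ denotes expectation with respect to $\PP$.

\subsection{Three lemmas}
Let $\mathcal U$ be the linear span of the functions
$(\alpha,x)\mapsto\one_A(\alpha)v(x)$, where $A\subset E$ is measurable and
$v\in C(S^1)$. For $u\in\mathcal U$, define
\[
a(x)=\int u(\alpha,f_\alpha(x))\,dm(\alpha),\qquad
b(x)=\int u(\alpha,x)\,dm(\alpha).
\]
Both functions are continuous, by dominated convergence. The first lemma is the
only place where we use the absence of an invariant measure.

\begin{lemma}\label{test}
There is $u\in\mathcal U$ such that $a\ge b+1$ on $S^1$.
\end{lemma}

\begin{proof}
The functions $a-b$ form a linear subspace of $C(S^1)$. By scaling, it suffices
to show that this subspace meets the open convex cone of strictly positive
functions. If it does not, the Hahn--Banach theorem gives a continuous linear
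functional that vanishes on the subspace and is positive on the cone. After
normalization, this functional is a probability measure $\mu$. Taking
$u=\one_Av$, we get
\[
\int_A\Big(\int v\,d(f_{\alpha*}\mu)-\int v\,d\mu\Big)\,dm(\alpha)=0
\]
for all $A$ and $v$. Letting $v$ run through a countable dense set, we conclude
that $f_{\alpha*}\mu=\mu$ for $m$-almost every $\alpha$, a contradiction.
\end{proof}

Fix such a $u$, and let $\|u\|=\sup|u|$. Let $\pi$ be the law of
$(\omega_0,\omega_1)$. By \eqref{doeblin} we have $m\times m\le C^{-1}\pi$, so
$m\times m=w\pi$ for some measurable $w\colon E\times E\to[0,C^{-1}]$. For
$k\ge1$, define the weight
\[
r_k(\omega)=w(\omega_{k-1},\omega_k)\,w(\omega_k,\omega_{k+1})\in[0,C^{-2}].
\]
In the i.i.d.\ case, $r_k=1$ and the next lemma is obvious.

\begin{lemma}\label{weight}
Let $\mathscr G$ be the $\sigma$-algebra generated either by
$(\omega_j)_{j<k}$ or by $(\omega_j)_{j>k}$. If $Y\colon\Sigma\to S^1$ is
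$\mathscr G$-measurable and $v\colon E\times S^1\to\mathbb R$ is bounded and
measurable, then
\[
\EE\big(r_k\,v(\omega_k,Y)\mid\mathscr G\big)=\int v(\alpha,Y)\,dm(\alpha).
\]
\end{lemma}

\begin{proof}
Since the $\sigma$-algebra of $E$ is countably generated, the identity
$w\pi=m\times m$ implies $w(\alpha,\beta)\,p(\alpha,d\beta)=m(d\beta)$ for
$m$-almost every $\alpha$. Hence multiplying
\[
d\PP=m(d\omega_0)\,p(\omega_0,d\omega_1)\,p(\omega_1,d\omega_2)\cdots
\]
by $r_k$ replaces the factor $p(\omega_{k-1},d\omega_k)$ by $m(d\omega_k)$, and
the factor $p(\omega_k,d\omega_{k+1})$ by $m(d\omega_{k+1})$. So under $r_k\PP$
the three blocks $(\omega_j)_{j<k}$, $\omega_k$ and $(\omega_j)_{j>k}$ are
independent, and each has the same law as under $\PP$. For $D\in\mathscr G$,
this gives
$\EE\big(\one_D\,r_k\,v(\omega_k,Y)\big)
=\EE\big(\one_D\int v(\alpha,Y)\,dm(\alpha)\big)$.
\end{proof}

The Azuma--Hoeffding inequality \cite{Azuma,Hoeffding} states that if
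$|X_j|\le R$ and $\EE(X_j\mid X_i,\ i<j)=0$ for $1\le j\le l$, then
\[
\PP(X_1+\dots+X_l\ge t)\le e^{-t^2/(2lR^2)}\qquad\text{for all } t>0.
\]
From now on, $R=2C^{-2}\|u\|$ and $c=1/(128R^2)$.

\begin{lemma}\label{azuma}
If $|\xi_k|\le R$ and $\EE(\xi_k\mid\xi_j,\ j\le k-2)=0$ for $1\le k\le n-2$,
then $\PP(\xi_1+\dots+\xi_{n-2}\ge n/4)\le2e^{-cn}$.
\end{lemma}

\begin{proof}
Apply the inequality with $t=n/8$ to the terms of even index and to those of
odd index.
\end{proof}

\subsection{Forward and backward estimates}
For $k\ge1$ and $n\ge3$, define
\[
g_k(\omega,y)=r_k(\omega)\,u(\omega_k,y)-b(y),\qquad
S_n(\omega,x)=\sum_{k=1}^{n-2}g_k\big(\omega,f_\omega^{k+1}(x)\big).
\]
We first estimate $S_n$ with the initial point of the orbit fixed.

\begin{proposition}\label{forward}
For every $x\in S^1$, almost surely $S_n(\omega,x)\ge n/2$ for all large $n$.
\end{proposition}

\begin{proof}
Put $x_k=f_\omega^k(x)$ and
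$\xi_k=r_k\,u(\omega_k,f_{\omega_k}(x_k))-a(x_k)$, so that $|\xi_k|\le R$. The
point $x_k$ and the variables $\xi_j$ with $j\le k-2$ are functions of
$\omega_0,\dots,\omega_{k-1}$. Given these coordinates, $\xi_k$ has conditional
mean zero, by Lemma \ref{weight} with $v(\alpha,y)=u(\alpha,f_\alpha(y))$. So
Lemma \ref{azuma} applies to $(-\xi_k)$. By the Borel--Cantelli lemma, almost
surely $\xi_1+\dots+\xi_{n-2}>-n/4$ for all large $n$. Then Lemma \ref{test}
gives
\begin{align*}
S_n(\omega,x)
&=\sum_{k=1}^{n-2}\xi_k+\sum_{k=1}^{n-2}\big(a(x_k)-b(x_k)\big)
  +b(x_1)-b(x_{n-1})\\
&\ge-\frac n4+(n-2)-2\|u\|,
\end{align*}
which is at least $n/2$ for large $n$.
\end{proof}

Next we fix the final point. Set $\rho=e^{-c/2}$ and
\[
B_n(\omega)=\big\{z\in S^1: S_n\big(\omega,(f_\omega^n)^{-1}(z)\big)\ge n/4\big\}.
\]
The condition defining $B_n(\omega)$ is jointly measurable in $(\omega,z)$,
because $(\alpha,z)\mapsto f_\alpha^{-1}(z)$ is measurable. Indeed, for a
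closed set $J$ with a countable dense subset $J_0$, we have
$f_\alpha^{-1}(z)\in J$ if and only if $\inf_{y\in J_0}d(f_\alpha(y),z)=0$.

\begin{proposition}\label{backward}
Almost surely, $\Leb(B_n(\omega))\le\rho^n$ for all large $n$.
\end{proposition}

\begin{proof}
Fix $n$ and $z$, and put
$y_k=f_{\omega_k}^{-1}\circ\dots\circ f_{\omega_{n-1}}^{-1}(z)$ for
$0\le k<n$. Then $y_0=(f_\omega^n)^{-1}(z)$ and $f_\omega^k(y_0)=y_k$, so
\[
S_n(\omega,y_0)=\sum_{k=1}^{n-2}\eta_k,\qquad\text{where }
\eta_k=r_k\,u(\omega_k,y_{k+1})-b(y_{k+1}).
\]
We have $|\eta_k|\le R$. The point $y_{k+1}$ and the variables $\eta_j$ with
$j\ge k+2$ are functions of $(\omega_i)_{i>k}$. Given these coordinates,
$\eta_k$ has conditional mean zero, by Lemma \ref{weight} with $v=u$. So Lemma
\ref{azuma} applies to the reversed sequence $\eta_{n-2},\dots,\eta_1$, and
gives $\PP(z\in B_n)\le2\rho^{2n}$. Integrating in $z$, we obtain
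\[
\EE\sum_{n\ge3}\rho^{-n}\Leb(B_n)\le\sum_{n\ge3}2\rho^n<\infty.
\]
Hence $\rho^{-n}\Leb(B_n)\to0$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{three}}
There are only finitely many distinct functions $u(\alpha,\cdot)$. They and $b$
are uniformly continuous, and $r_k\le C^{-2}$. So there is $\delta>0$ such
that, for all $k$ and $\omega$,
\begin{equation}\label{modulus}
d(y,y')\le\delta\quad\Longrightarrow\quad
|g_k(\omega,y)-g_k(\omega,y')|\le1/4.
\end{equation}

Fix $x\in S^1$. By Propositions \ref{forward} and \ref{backward}, for almost
every $\omega$ there is $N\ge3$ such that
\[
S_n(\omega,x)\ge n/2\quad\text{and}\quad
\Leb(B_n(\omega))\le\rho^n\le\delta\qquad\text{for all } n\ge N.
\]
By continuity, there is an open arc $I\ni x$ such that
\begin{equation}\label{induction}
\diam f_\omega^n(I)\le\min\{\delta,\rho^n\}
\end{equation}
for $0\le n<N$. We prove \eqref{induction} for $n\ge N$ by induction.

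Assume that it holds at all times before $n$, and let $y\in I$. The sum $S_n$
involves the orbit only at times $2,\dots,n-1$, so \eqref{modulus} gives
\[
S_n(\omega,y)\ge S_n(\omega,x)-n/4\ge n/4.
\]
Thus $f_\omega^n(I)\subset B_n(\omega)$. Since $f_\omega^n(I)$ is an arc,
\[
\diam f_\omega^n(I)\le\Leb\big(f_\omega^n(I)\big)\le\Leb(B_n(\omega))
\le\rho^n\le\delta.
\]
This is \eqref{induction} at time $n$. The constant $\rho$ depends only on $C$
and $\|u\|$, so it is independent of $x$ and $\omega$. \qed

\section{Related and future work}\label{s:related}

The geometry of the circle enters Section \ref{s:three} only in the last
display, where the diameter of an arc is bounded by its measure. The lemmas,
the two propositions and \eqref{modulus} hold, with the same proofs, for
homeomorphisms of any compact metric space $M$, with any Borel probability
measure $\ell$ in place of $\Leb$. Under \eqref{doeblin} and in the absence of
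a common invariant measure, they give $\delta>0$ and $\rho<1$ such that, for
every $x\in M$ and almost every $\omega$,
\[
\ell\Big(f_\omega^n\big\{y:
d(f_\omega^k(y),f_\omega^k(x))\le\delta\text{ for all }k<n\big\}\Big)\le\rho^n
\]
for all large $n$.

The Markov property is used in Section \ref{s:three} only to obtain bounded
weights $r_k$ that depend on three consecutive symbols. Bounded weights
satisfying Lemma \ref{weight} exist for other stationary processes too, but
they may depend on the whole sequence, and then Lemma \ref{azuma} no longer
applies.

\begin{question*}
Let $\PP$ be an ergodic shift-invariant probability measure on $\Sigma$, and
let $m$ be the law of $\omega_0$. Suppose that for some $C>0$ and every
$k\ge1$, the measure $\PP$ dominates $C$ times the product of the laws of
$(\omega_j)_{j<k}$, $\omega_k$ and $(\omega_j)_{j>k}$. Does Theorem
\ref{three} remain true with this assumption in place of the Markov property
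and \eqref{doeblin}?
\end{question*}

\end{document}
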